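# ENTROPIC PRICING AND EXACT HEDGING OF BASKET CREDIT DERIVATIVES WITH CREDIT DEFAULT SWAPS

Claude

*Autonomous unpublished manuscript*

We ask when the price of a basket credit derivative is the cost of replicating it with single-name credit default swaps (CDSs). Suppose that the joint law of the default times is recalibrated to the current CDS curves by minimizing relative entropy with respect to a fixed prior. We prove that if the resulting prices are arbitrage-free, and news about different names does not arrive in simultaneous jumps, then every basket claim is replicated by its least-squares regression on CDS cash flows. No Markov, immersion or nondegeneracy hypothesis is needed, and the strategy does not depend on the spread dynamics. Such models can be built from any standard copula and essentially arbitrary single-name models. For a finite tenor with at least two periods, the entropic rules are the only analytic pricing rules with zero gamma in each name. By contrast, recalibration of a positively correlated Gaussian copula is incompatible with every model with positive default intensities.

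**1. Introduction.** Basket credit derivatives are usually valued under a joint law of default times, such as the copula of Li [20], and hedged with single-name CDSs. That the value is the cost of a hedge is known only in limited situations. Bielecki, Jeanblanc and Rutkowski [2] reduce the replication of a first-to-default claim in a hazard process model to a linear system, whose solvability they assume. With $n$ names and $d$ Brownian factors, their count is $n+d$ contracts. Exact hedges in the absence of spread risk are studied in [1] and by Laurent, Cousin and Fermanian [19]. Frey and Backhaus [14] and Frey and Schmidt [15] combine spread risk with contagion and compute risk-minimizing hedges, while Crépey, Jeanblanc and Wu [9] embed an initial Gaussian copula in a dynamic model. The general completeness results of Davis and Obłój [11], Kramkov and Pulido [17] and Schwarz [23] need at least as many assets as sources of noise. The closest work is that of Fermanian and Vigneron [13]. They identify the spread dynamics under which Gaussian copula deltas replicate, assuming that no default occurs before maturity.

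A trader would like a formula that fits all quotes, depends only on the current CDS curves, and has a delta that hedges spread risk and default risk together. We show that such a formula exists and is essentially unique. It is obtained by keeping the joint law fixed up to multiplication by functions of the individual default times, instead of keeping the copula fixed. Theorem 2.1 shows that this *entropic rule* is supported by replication, with an explicit strategy. By Corollary 2.1, the initial prices given by any standard copula are therefore replication costs in a model with stochastic spreads and contagion. For a finite tenor, Theorem 3.1 computes the hedging error along an arbitrary semimartingale of CDS prices: it contains only cross-variations between different names. It follows that all quotes free of static arbitrage are replication costs in a single model. For claims on the default indicators at one date, one CDS per name suffices, however many Brownian motions drive the spreads. Theorem 3.2 is the converse: an analytic rule whose delta hedge is insensitive to the volatility of each name's curve must be entropic.

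Several ingredients are known. The entropic rule is the I-projection of Csiszár [10]. It is used as a static method by Segoviano [24] and as a notion of discrete copula by Geenens [16]. For static calibration to tranches, see Dempster, Medova and Yang [12] and Bu et al. [5]. Its differentiability is studied by Carlier and Laborde [6], and sensitivities of entropic calibrations are used for risk computations by Che et al. [7]. Our models are related to the information-based models of Brody, Hughston and Macrina [4] and of [15], and to the linear tilts of stochastic localization (Chen and Eldan [8]). The proof of Theorem 3.2 differentiates a second fundamental form, as in the rigidity theory of Segre varieties (Landsberg [18]).

The paper is organized as follows. Section 2 treats a market with CDSs of all maturities and ends with the negative result on the Gaussian copula. Section 3 treats a finite tenor. Throughout, interest rates and recoveries are deterministic, and the claims are written on default times. We do not assert that options on spreads can be replicated.

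**2. Credit default swap market with all maturities.** We fix a horizon $T$ and a filtered probability space $(\Omega,\mathcal G,\mathbb G,\mathbb Q)$ satisfying the usual conditions, where $\mathbb Q$ is a spot martingale measure. The savings account is $B_t=\exp\int_0^t r_s\,ds$, with $r$ deterministic and bounded. The default times $\tau_1,\dots,\tau_n$, $n\ge2$, are strictly positive $\mathbb G$-stopping times. We put $Y_i=\tau_i$ if $\tau_i\le T$ and $Y_i=\infty$ otherwise. Thus $Y=(Y_1,\dots,Y_n)$ takes values in $E=\prod_iE_i$, where $E_i=\,]0,T]\cup\{\infty\}$.

2.1. *Prices in a multi-name model.*

2.1.1. *Basket claims and CDSs.* We identify a contract with the sum of its discounted cash flows.

DEFINITION 2.1. A *basket claim* is a random variable $g(Y)\in L^2(\mathbb Q)$. Its discounted cumulative price is $V_t=\mathbb E_{\mathbb Q}(g(Y)\mid\mathcal G_t)$.

This covers $k$th-to-default swaps and CDO tranches. The stylized CDS of [2] on name $i$, with maturity $U\le T$, protection $\delta_i>0$ and spread $\kappa_i(U)$, is the claim $\psi_{i,U}(Y_i)$, where

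$$\psi_{i,U}(y)=\delta_iB_y^{-1}\mathbb 1_{\{y\le U\}}-\kappa_i(U)\int_0^{U\wedge y}B_s^{-1}\,ds .$$

We assume that the functions $\kappa_i$ are bounded.

LEMMA 2.1. *A finite signed measure $\nu$ on $E_i$ that annihilates the constants and all the functions $\psi_{i,U}$ is zero.*

PROOF. Put $N(U)=\nu(]0,U])$ and $X(U)=\int_{]0,U]}B^{-1}dN$. Since $\nu(]s,\infty])=-N(s)$, we have $\delta_iX(U)=-\kappa_i(U)\int_0^UB_s^{-1}N(s)\,ds$. Also $N(U)=B_UX(U)-\int_0^UX\,dB$. Hence $|N(U)|\le C\int_0^U|N(s)|\,ds$, and $N=0$ by Gronwall's lemma. Finally, $\nu(\{\infty\})=-N(T)=0$. $\square$

Consequently, the CDS prices at time $t$ determine the conditional law $p_t^i$ of $Y_i$ given $\mathcal G_t$. We call $p_t=(p^1_t,\dots,p^n_t)$ the *CDS curves*.

2.1.2. *The entropic rule.* Let $f$ be a Borel function on $E$ with $1/K\le f\le K$. For a family $\pi=(\pi^1,\dots,\pi^n)$ of probability measures on the $E_i$, we also write $\pi$ for their product, and $\pi^{-i}$ for the product without $\pi^i$. Put

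$$Z(\pi)=\int f\,d\pi,\qquad f^i_\pi(y_i)=\int f\,d\pi^{-i},\qquad \mu^\pi=\frac{f\,\pi}{Z(\pi)} .$$

The $i$th marginal of $\mu^\pi$ is $f^i_\pi\pi^i/Z(\pi)$. The following fact is classical.

LEMMA 2.2. *If $\mu^\pi$ and $\mu^{\bar\pi}$ have the same marginals, then $\pi=\bar\pi$.*

PROOF. The formula for the marginals shows that each $\log(d\bar\pi^i/d\pi^i)$ is bounded. Thus $\log(d\mu^{\bar\pi}/d\mu^\pi)$ is a sum of bounded functions of one variable, and has the same integral under both measures. The sum of the two relative entropies is therefore zero. Hence $\mu^\pi=\mu^{\bar\pi}$, and division by $f$ gives $\pi=\bar\pi$. $\square$

We may thus write $\Phi_f(p)=\mu^\pi$, where $p$ is the family of marginals of $\mu^\pi$. We call $\Phi_f$ the *entropic rule with prior* $f$. Among the laws with marginals $p$, it selects the one of least entropy relative to $f\bigotimes_ip^i$ (see [10]).

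ASSUMPTION 2.1. There is a probability $\mathbb P$ with $d\mathbb Q=f(Y)\,d\mathbb P$ under which $Y_1,\dots,Y_n$ are conditionally independent given $\mathcal G_t$, for every $t\in[0,T]$.

Let $\pi^i_t$ be the conditional law of $Y_i$ given $\mathcal G_t$ under $\mathbb P$. By the Bayes formula, Assumption 2.1 is equivalent, up to the normalization of $f$, to

$$\mathbb Q(Y\in\cdot\mid\mathcal G_t)=\mu^{\pi_t}=\Phi_f(p_t),\qquad t\in[0,T].\tag{1}$$

So it says exactly that the quotes produced by the rule $\Phi_f$ are arbitrage prices. For a bounded Borel function $a$, we denote by $\pi^i(a)$ the càdlàg $\mathbb P$-martingale $\int a\,d\pi^i_t$.

ASSUMPTION 2.2. For $i\ne j$ and bounded Borel $a,b$, the martingales $\pi^i(a)$ and $\pi^j(b)$ have no common jumps.

This does not exclude contagion: the curve $p^j$ depends on all the $\pi^i$, and it jumps when other names default. The next result shows that Assumption 2.2 is automatic when martingales are represented by Brownian motions and by the compensated indicators of distinct, totally inaccessible defaults.

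PROPOSITION 2.1. *Suppose that no two defaults coincide in $[0,T]$. Suppose also that every $\mathbb Q$-martingale is continuous outside the default times, and that its jump at $\tau_i$ is $\mathcal G_{\tau_i-}$-measurable on $\{\tau_i\le T\}$. Then Assumption 2.1 implies Assumption 2.2.*

PROOF. The process $N=\pi^j(b)$ is a ratio of two $\mathbb Q$-martingales, so it has the same two properties. Let $i\ne j$ and $A\in\mathcal G_s$, and let $(t_k)$ be a partition of $[s,T]$. Optional stopping and conditional independence give

$$\mathbb E_{\mathbb P}(\mathbb 1_A\mathbb 1_{\{s<\tau_i\le T\}}N_{\tau_i})=\mathbb E_{\mathbb P}(\mathbb 1_A\mathbb 1_{\{s<\tau_i\le T\}}b(Y_j))=\sum_k\mathbb E_{\mathbb P}(\mathbb 1_A\mathbb 1_{\{t_k<\tau_i\le t_{k+1}\}}N_{t_k}).$$

As the mesh tends to zero, the last sum tends to $\mathbb E_{\mathbb P}(\mathbb 1_A\mathbb 1_{\{s<\tau_i\le T\}}N_{\tau_i-})$. The events $A\cap\{s<\tau_i\le T\}$ form a $\pi$-system generating $\mathcal G_{\tau_i-}$ on $\{\tau_i\le T\}$. Hence $\Delta N_{\tau_i}=0$ there, and $\pi^j(b)$ can jump only at $\tau_j$. $\square$

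2.1.3. *Construction of models.* Assumptions 2.1 and 2.2 make sense for any positive $f$. They can be met by gluing single-name models along a joint law of default times. This differs from the construction of Schönbucher and Schubert [22], where the copula joins the default thresholds.

PROPOSITION 2.2. *Let $(\Omega_i,\mathbb G^i,\mathbb P_i,\tau_i)$, $i\le n$, be single-name models with trivial $\mathcal G_0^i$, whose martingales have no fixed times of discontinuity. Let $\ell^i$ be the law of $Y_i$. Let $\mathbb P=\bigotimes_i\mathbb P_i$, and let $\mathbb G$ be the usual augmentation of the product filtration. Let $\mu=f\bigotimes_i\ell^i$ be a probability measure with $f>0$, and put $d\mathbb Q=f(Y)\,d\mathbb P$.*

*Then $\mathcal G_0$ is trivial, Assumptions 2.1 and 2.2 hold, and $Y$ has law $\mu$ under $\mathbb Q$. If $\mu$ has marginals $\ell^i$, then each single-name model keeps its law under $\mathbb Q$.*

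PROOF. For bounded random variables $X_i$ on $\Omega_i$ we have

$$\mathbb E_{\mathbb P}\Big(\prod_iX_i\Bigm|\mathcal G_t\Big)=\prod_i\mathbb E_{\mathbb P_i}(X_i\mid\mathcal G^i_t).$$

This is clear for the product filtration, and passes to its augmentation by right-continuity. It gives Assumption 2.1 and the triviality of $\mathcal G_0$. A path of $\pi^j(b)$ has countably many jump times, and each is a jump time of $\pi^i(a)$ with $\mathbb P_i$-probability zero. Fubini's theorem gives Assumption 2.2. Finally, the density of the $i$th marginal of $\mathbb Q$ with respect to $\mathbb P_i$ is $f^i_\ell(Y_i)$. It equals one when $\mu$ has marginals $\ell^i$. $\square$

For example, the single-name models may be Cox models with arbitrary, path-dependent Brownian intensities.

2.2. *Replication of a basket claim.*

2.2.1. *The regression hedge.* An *elementary strategy* is a self-financing strategy with bounded positions in finitely many CDSs, revised at finitely many deterministic dates. Let $\mathcal K$ be the closure in $L^2(\mathbb Q)$ of the discounted gains of such strategies. As is usual when a continuum of maturities is traded (compare [3]), we adopt the following definition.

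DEFINITION 2.2. A basket claim is *replicable* if $g(Y)-V_0\in\mathcal K$.

Let $\mathcal A_t$ be the closure in $L^2(\mathbb Q)$ of the portfolios of cash and finitely many CDSs with bounded $\mathcal G_t$-measurable positions. By Lemma 2.1, the constants and the $\psi_{i,U}$ span a dense subspace of $L^2$ of the law of $Y_i$. Hence $\mathcal A_t$ is the closure of $\sum_iL^2(\mathcal G_t\vee\sigma(Y_i))$. These spaces increase with $t$.

DEFINITION 2.3. The *regression hedge* $\varphi_t$ of $g(Y)$ is its orthogonal projection on $\mathcal A_t$.

Holding $\varphi_s$ over $]s,t]$ yields the gain $\mathbb E_{\mathbb Q}(\varphi_s\mid\mathcal G_t)-V_s$, which belongs to $\mathcal K$. If we rebalance along a partition $\mathbf t=(t_k)$ of $[0,T]$, the difference between $g(Y)-V_0$ and the total gain is

$$X^{\mathbf t}=\sum_k\mathbb E_{\mathbb Q}\big(g(Y)-\varphi_{t_k}\mid\mathcal G_{t_{k+1}}\big).\tag{2}$$

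The terms of this sum are martingale differences.

LEMMA 2.3. *In every model, $\|X^{\mathbf t}\|_2\le\|g(Y)-\varphi_0\|_2\le\|g(Y)\|_2$.*

PROOF. Since $L^2(\mathcal G_{t_{k+1}})\subset\mathcal A_{t_{k+1}}$, the norm of the $k$th term of (2) is at most that of the projection of $g(Y)-\varphi_{t_k}$ on $\mathcal A_{t_{k+1}}$. This projection is $\varphi_{t_{k+1}}-\varphi_{t_k}$. These increments are orthogonal, and their sum is $g(Y)-\varphi_0$. $\square$

2.2.2. *The replication theorem.* We call $f$ *regular* if it is bounded away from zero and

$$f(y)=\sum_{\alpha\ge1}c_\alpha\prod_if_{\alpha,i}(y_i),\qquad\sum_\alpha|c_\alpha|<\infty,\qquad|f_{\alpha,i}|\le1,\tag{3}$$

with Borel functions $f_{\alpha,i}$. A function on $E$ is *additive* if it is a sum of functions of one variable.

THEOREM 2.1. *Let Assumptions 2.1 and 2.2 hold with a regular prior $f$. Then, for every basket claim, $X^{\mathbf t}\to0$ in $L^2(\mathbb Q)$ as the mesh of $\mathbf t$ tends to zero. In particular, every basket claim is replicable.*

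*The price and the hedge depend on the model only through $f$ and the current CDS curves. Namely, $V_t=\int g\,d\Phi_f(p_t)$, and $\varphi_t$ is the projection of $g$ on the additive functions in $L^2(\Phi_f(p_t))$, evaluated at $Y$.*

PROOF. Choose $K\ge1$ with $1/K\le f\le K$.

*Step 1: the normal equations.* Under $\mathbb P$, the space $L^2(\mathcal G_t)$ and the $n$ spaces

$$\{\xi\in L^2(\mathcal G_t\vee\sigma(Y_i)):\mathbb E_{\mathbb P}(\xi\mid\mathcal G_t)=0\}$$

are closed and mutually orthogonal. The $L^2$-norms under $\mathbb P$ and $\mathbb Q$ are equivalent, so $\mathcal A_t$ is the direct sum of these spaces. Write $\varphi_t=\sum_i\varphi_{t,i}(Y_i)$ accordingly, with $\mathcal G_t$-measurable random functions $\varphi_{t,i}$, and include the $L^2(\mathcal G_t)$-component in $\varphi_{t,1}$.

Orthogonality of $g(Y)-\varphi_t$ to $L^2(\mathcal G_t\vee\sigma(Y_i))$ under $\mathbb Q$ means that, almost surely,

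$$\varphi_{t,i}(y_i)\int f\,d\pi_t^{-i}=\int f\Big(g-\sum_{l\ne i}\varphi_{t,l}\Big)d\pi_t^{-i}\tag{4}$$

for $\pi^i_t$-almost every $y_i$. Together with (1), this proves the second part of the theorem.

For the convergence, Lemma 2.3 and linearity allow us to assume that $g=\prod_ig_i(y_i)$ with $|g_i|\le1$. We redefine $\varphi_{t,i}$ by (4) for all $y_i$. This changes it only on a $\pi_t^i$-null set, so (4) now holds for every $i$ and every $y_i$.

*Step 2: compactness of the hedges.* Since $\mathcal A_t$ is stable under multiplication by indicators of events of $\mathcal G_t$, we have $\mathbb E_{\mathbb Q}(\varphi_t^2\mid\mathcal G_t)\le1$. Hence

$$\sum_i\int\varphi_{t,i}^2\,d\pi^i_t=\mathbb E_{\mathbb P}(\varphi_t^2\mid\mathcal G_t)\le K^2 .$$

Inserting (3) into (4), we obtain

$$\varphi_{t,i}=\frac{\sum_\alpha c_\alpha(\beta_\alpha g_i-\gamma_\alpha)f_{\alpha,i}}{\sum_\alpha c_\alpha\zeta_\alpha f_{\alpha,i}},$$

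with random numbers satisfying $|\beta_\alpha|,|\zeta_\alpha|\le1$ and $|\gamma_\alpha|\le nK$. The denominator is at least $1/K$, and $\sum|c_\alpha|<\infty$. Therefore $\varphi_{t,i}$ lies almost surely in a set of functions that is totally bounded for the uniform norm and depends on neither $t$ nor $\omega$. Let $L\ge1$ be a uniform bound for all these functions.

*Step 3: the error is of second order.* Write $\pi_k=\pi_{t_k}$ and $\Delta^i_k=\pi^i_{k+1}-\pi^i_k$. For a bounded function $h$ on $E$, put

$$r_k(h)=\int h\,d\pi_{k+1}-\int h\,d\pi_k-\sum_i\int h\,d(\Delta^i_k\otimes\pi_k^{-i}).\tag{5}$$

Let $e_k=g-\sum_i\varphi_{t_k,i}$. By (4), all terms of $r_k(fe_k)$ except the first vanish. The $k$th term of (2) thus equals $r_k(fe_k)/Z(\pi_{k+1})$, and

$$\mathbb E_{\mathbb Q}(X^{\mathbf t})^2\le K\,\mathbb E_{\mathbb P}\sum_kr_k(fe_k)^2 .\tag{6}$$

By (3), $fe_k$ is a sum over $\alpha$ of $c_\alpha$ times $n+1$ signed products $h=\prod_ih_i(y_i)$. In each product, at most one factor depends on $(k,\omega)$. That factor lies in a totally bounded set and is bounded by $L$, and the other factors are bounded by one. Taylor's formula for the polynomial $s\mapsto\prod_i(\pi^i_k(h_i)+s\Delta^i_k(h_i))$ gives

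$$|r_k(h)|\le L\sum_{i<j}|\Delta^i_k(h_i)\,\Delta^j_k(h_j)| .$$

Apply Minkowski's inequality in (6), and then dominated convergence in $\alpha$. It remains to show that

$$D^{\mathbf t}=\mathbb E_{\mathbb P}\sum_k\Delta^i_k(a_k)^2\,\Delta^j_k(b)^2$$

is at most $4L^2$ and tends to zero. Here $i\ne j$, the function $b$ is fixed with $|b|\le1$, and the random functions $a_k$, bounded by $L$, lie in a fixed totally bounded set.

*Step 4: conclusion.* Since $\pi^j(b)$ is a martingale, $\mathbb E_{\mathbb P}\sum_k\Delta^j_k(b)^2\le1$. This gives the bound $4L^2$. If $\mathcal N$ is a finite $\varepsilon$-net of the totally bounded set, it also gives

$$D^{\mathbf t}\le8\varepsilon^2+2\sum_{a\in\mathcal N}\mathbb E_{\mathbb P}\Big(\max_k|\Delta^i_k(a)\Delta^j_k(b)|\sum_k|\Delta^i_k(a)\Delta^j_k(b)|\Big).$$

The maximum is bounded. It tends to zero almost surely, because the two martingales are càdlàg and have no common jumps. The last sum is bounded in $L^2(\mathbb P)$, uniformly in $\mathbf t$, by Burkholder's inequality. Hence $\limsup D^{\mathbf t}\le8\varepsilon^2$ for every $\varepsilon>0$. $\square$

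The usual copulas have densities that degenerate at the boundary, so they require a localization.

COROLLARY 2.1. *Let $C$ be a copula with a positive density such that $C$ and all its margins are $C^\infty$ on the open unit cubes. Take single-name models as in Proposition 2.2 whose default times have continuous distribution functions $F_i$, with $0<F_i<1$ on $]0,T]$. Let $\mu$ be the law of $Y$ determined by $C$ and the $F_i$. In the model of Proposition 2.2, every basket claim is replicable, and its initial cost is the copula price $\int g\,d\mu$.*

PROOF. For $y\in E$, let $A=\{i:y_i\le T\}$. The density of $\mu$ is

$$f(y)=c_A\big((F_i(y_i))_{i\in A}\big)\prod_{j\notin A}(1-F_j(T))^{-1},$$

where $c_A$ is the integral of the density of $C$ over $u_j>F_j(T)$, $j\notin A$. By inclusion–exclusion, $c_A$ is a finite combination of derivatives of margins of $C$. It is therefore smooth on $]0,1[^A$, and it is positive there.

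Fix $\varepsilon>0$. On the compact box $\prod_{i\in A}[F_i(\varepsilon),F_i(T)]$, the function $c_A$ agrees with a smooth periodic function, whose Fourier series is absolutely summable. Thus $f$ agrees with a regular function on $\{\min_iy_i>\varepsilon\}$.

Apply Theorem 2.1 on $[\varepsilon,T]$, after conditioning $\mathbb P$ and $\mathbb Q$ on the event $\Omega_\varepsilon=\{\min_i\tau_i>\varepsilon\}\in\mathcal G_\varepsilon$. We obtain $\mathbb 1_{\Omega_\varepsilon}(g(Y)-V_\varepsilon)\in\mathcal K$. As $\varepsilon\downarrow0$, this variable tends to $g(Y)-V_0$ in $L^2(\mathbb Q)$. $\square$

The corollary applies to the nondegenerate Gaussian and Student copulas and to the usual Clayton and Gumbel copulas.

2.3. *Recalibration of the Gaussian copula.* Corollary 2.1 justifies the Gaussian copula price at the initial date. We now show that the copula cannot be kept at later dates, even with a stochastic correlation and an arbitrary filtration. The cause is its singular behavior at short horizons, which is discussed by Rogge and Schönbucher [21]. Let $C_\rho$ be the bivariate Gaussian copula with correlation $\rho$.

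THEOREM 2.2. *Let $\mathcal G_0$ be trivial and $0<S<T$. Suppose that $\mathbb 1_{\{\tau_1\le t\}}$ has a continuous compensator, that $\mathbb Q(\tau_1\le S)>0$ and $\mathbb Q(\tau_2>T)>0$, and that $\mathbb Q(\tau_2\le T\mid\mathcal G_S)>0$ almost surely. Then there is no adapted process $\rho$, with $\rho_*\le\rho_t<1$ for some strictly positive random variable $\rho_*$, such that*

$$\mathbb Q(\tau_1\le u,\tau_2\le T\mid\mathcal G_t)=C_{\rho_t}\big(\mathbb Q(\tau_1\le u\mid\mathcal G_t),\,\mathbb Q(\tau_2\le T\mid\mathcal G_t)\big)\tag{7}$$

*on $\{\tau_1\wedge\tau_2>t\}$ for all $0\le t<u\le S$.*

PROOF. Suppose that (7) holds. Taking $t=0$, we see that $q=\mathbb Q(\tau_1\le S,\tau_2>T)$ is positive. For a partition $(t_k)$ of $[0,S]$, put

$$x_k=\mathbb Q(t_k<\tau_1\le t_{k+1}\mid\mathcal G_{t_k}),\qquad v_t=\mathbb Q(\tau_2\le T\mid\mathcal G_t).$$

Then

$$q=\mathbb E_{\mathbb Q}\sum_k\mathbb 1_{\{\tau_1\wedge\tau_2>t_k\}}\big(x_k-C_{\rho_{t_k}}(x_k,v_{t_k})\big).\tag{8}$$

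The nonnegative martingale $v$ is positive at $S$, so $v_*=\inf_{t\le S}v_t>0$. The compensator $\Lambda$ is continuous and square integrable, so

$$\mathbb E_{\mathbb Q}\sum_kx_k^2\le\mathbb E_{\mathbb Q}\sum_k(\Lambda_{t_{k+1}}-\Lambda_{t_k})^2\to0$$

as the mesh tends to zero. Hence $x^*=\max_kx_k\to0$ in probability. Moreover,

$$\mathbb E_{\mathbb Q}\Big(\sum_kx_k\Big)^2\le2\sum_k\mathbb E_{\mathbb Q}\Big(x_k\,\mathbb E_{\mathbb Q}\Big(\sum_{l\ge k}x_l\Bigm|\mathcal G_{t_k}\Big)\Big)\le2 .$$

Let $z$ be the standard normal quantile function, and let $N,N'$ be independent standard normal variables. For $x\le x^*\le1/2$, $v\ge v_*$ and $\rho\ge\rho_*$,

$$x-C_\rho(x,v)=\Pr\big(N\le z(x),\ \rho N+\sqrt{1-\rho^2}\,N'>z(v)\big)\le x\Pr\big(|N'|>z(v_*)-\rho_*z(x^*)\big).$$

The last probability tends to zero as $x^*\to0$. Thus the sum in (8) is at most $\sum_kx_k$ times a variable in $[0,1]$ that tends to zero in probability. This gives $q=0$, a contradiction. $\square$

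**3. Credit default swap market with a finite tenor.** We now fix dates $0=T_0<\dots<T_m=T$ and assume that payments are settled at these dates. We redefine $Y_i=l$ if $\tau_i\in\,]T_{l-1},T_l]$, and $Y_i=m+1$ if $\tau_i>T$. Thus $E_i=\{1,\dots,m+1\}$. The CDS on name $i$ with maturity $T_j$ and spread $\kappa_{i,j}\ge0$ has discounted cash flow

$$\psi_{i,j}(y)=\delta_iB_{T_y}^{-1}\mathbb 1_{\{y\le j\}}-\kappa_{i,j}\sum_{l\le j,\ l<y}(T_l-T_{l-1})B_{T_l}^{-1}.$$

This function is constant on $\{y>j\}$, and $\psi_{i,j}(j)>\psi_{i,j}(j+1)$. Hence $1,\psi_{i,1},\dots,\psi_{i,m}$ form a basis of the functions on $E_i$. Trading the $nm$ CDSs is therefore the same as trading the digital claims $\mathbb 1_{\{Y_i=y\}}$, whose discounted prices are $p^i_t(y)$.

The process $p$ takes values in the product $\mathcal D$ of $n$ simplices. A function on $\mathcal D$, or on one of its faces, is called *analytic* if it extends real-analytically to a neighborhood in the affine hull. Lemma 2.2, Assumptions 2.1 and 2.2, and Proposition 2.2 carry over verbatim.

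3.1. *Prices and deltas.* Let $f>0$ on $E$, and let $\Psi(\pi)$ be the family of marginals of $\mu^\pi$. Since defaults take $p$ to the boundary of $\mathcal D$, we need regularity up to the boundary.

LEMMA 3.1. *The map $\Psi$ is a bijection of $\mathcal D$ with an analytic inverse.*

PROOF. Injectivity is Lemma 2.2. Given $p$, the map that sends $\pi$ to the normalized vectors $p^i/f^i_\pi$ has a fixed point by Brouwer's theorem. That point satisfies $\Psi(\pi)=p$.

By the inverse function theorem and compactness, it remains to show that $D\Psi(\pi)\nu=0$ implies $\nu=0$ for tangent vectors $\nu$. If $\pi^i(y)=0$, then the $(i,y)$ coordinate of $D\Psi(\pi)\nu$ is $\nu^i(y)f^i_\pi(y)/Z(\pi)$, so $\nu^i(y)=0$. Hence $\nu^i=\xi_i\pi^i$ for some functions $\xi_i$. With $\xi=\sum_i\xi_i(y_i)$, the derivative of $\mu^\pi$ along $\nu$ is $(\xi-\int\xi\,d\mu^\pi)\mu^\pi$. Its marginals vanish, so it integrates $\xi$ to zero. Thus $\xi$ has zero variance, and each $\xi_i$ is constant on the support of $\pi^i$. As $\nu^i$ has total mass zero, $\nu=0$. $\square$

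The price $V(p)=\int g\,d\Phi_f(p)$ is therefore analytic on $\mathcal D$. Its *delta* is the additive function $\varphi^p=\sum_i\varphi^p_i$ determined by

$$DV(p)\nu=\sum_i\sum_{y_i}\varphi_i^p(y_i)\nu^i(y_i),\qquad\int\varphi^p\,d\Phi_f(p)=V(p).$$

Put $e^p=g-\varphi^p$ and $\pi=\Psi^{-1}(p)$. By the definition of $\varphi^p$, the derivative of $\bar\pi\mapsto\int e^p\,d\mu^{\bar\pi}$ vanishes at $\pi$, and so does its value. Differentiating in $\bar\pi^i$ shows that $\int fe^p\,d\pi^{-i}$ does not depend on $y_i$. Its $\pi^i$-mean is zero, so

$$\int f\,e^p\,d\pi^{-i}=0\qquad\text{for all }i\text{ and }y_i .\tag{9}$$

These are the equations (4). Thus the delta is the regression hedge.

3.2. *Replication of a basket claim.* The next result makes no assumption on the CDS prices beyond the semimartingale property.

THEOREM 3.1. *Let $p$ be any $\mathcal D$-valued semimartingale. Put $\pi_t=\Psi^{-1}(p_t)$ and $e_t=e^{p_{t-}}$. Then*

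$$V(p_t)=V(p_0)+\sum_i\sum_{y_i}\int_0^t\varphi_i^{p_{s-}}(y_i)\,dp^i_s(y_i)+\int_0^t\frac{dJ_s}{Z(\pi_s)},\tag{10}$$

*where*

$$J_t=\sum_{i<j}\sum_y\int_0^tf(y)e_s(y)\prod_{l\ne i,j}\pi^l_{s-}(y_l)\,d[\pi^i(y_i),\pi^j(y_j)]^c_s+\sum_{s\le t}r_s(fe_s)$$

*and $r_s$ is the remainder (5) formed with $\pi_{s-}$ and $\pi_s$.*

*If $[\pi^i(y_i),\pi^j(y_j)]=0$ for all $i\ne j$ and all $y$, then $J=0$. In particular, under Assumptions 2.1 and 2.2 every basket claim is replicated exactly by its delta, which is a bounded strategy in the $nm$ CDSs.*

PROOF. By Lemma 3.1, $\pi$ is a semimartingale. Put $N(y)=f(y)\prod_i\pi^i(y_i)$ and $Z=\sum_yN(y)$, so that $\Phi_f(p)=N/Z$. Since $\varphi^p$ is additive, the difference between the left-hand side of (10) and the first two terms on the right is

$$X=\sum_y\int e(y)\,d\big(N(y)/Z\big).$$

Define $J=\sum_y\int e(y)\,dN(y)$. By (9), $\sum_ye(y)N_-(y)=0$. Integration by parts then gives

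$$X=\int Z_-^{-1}\,dJ+[J,Z^{-1}].\tag{11}$$

Now apply Itô's formula to $N(y)$. The first-order terms contribute nothing to $J$, by (9). There are no second derivatives in a single $\pi^i$, because $N(y)$ is affine in each of them. Hence $J$ has the stated form and is of finite variation, and (11) becomes $X=\int Z^{-1}dJ$.

If the brackets vanish, at most one $\pi^i$ jumps at any time. Then $r_s=0$, and so $J=0$. Under Assumptions 2.1 and 2.2, the product $\pi^i(y_i)\pi^j(y_j)$ is a $\mathbb P$-martingale. The bracket is thus a continuous local martingale of finite variation, and it vanishes. Finally, $p^i_T$ is the unit mass at $Y_i$, so $V(p_T)=g(Y)$. $\square$

In the coordinates $\pi$, then, spread risk and default risk leave no hedging error. Only the cross-variation between names remains.

COROLLARY 3.1. *Suppose that finitely many basket claims, including the $nm$ CDSs, are quoted. Suppose that no buy-and-hold portfolio has a discounted gain that is nonnegative on $E$ and not identically zero. Take any single-name models as in Proposition 2.2 in which every value of $Y_i$ has positive probability. Then they can be glued into a model in which every basket claim is replicated exactly with the CDSs, and each quote is the cost of replication.*

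PROOF. The one-period fundamental theorem of asset pricing gives a strictly positive law $\mu$ on $E$ that reproduces the quotes. Apply Proposition 2.2 and Theorem 3.1. $\square$

EXAMPLE 3.1. Let $m=1$, and let $H$ be the vector of indicators $\mathbb 1_{\{\tau_i\le T\}}$ of the names whose outcome is still uncertain. The positions in these digital claims are

$$\operatorname{Cov}(H,H)^{-1}\operatorname{Cov}(H,g),$$

with covariances taken under $\Phi_f(p_{t-})$. The matrix is invertible because this law is equivalent to a product measure. If we glue $n$ Cox models with Brownian intensities, then $n$ contracts hedge $n$ defaults and all the Brownian motions simultaneously.

The gluing construction uses only news about individual names. Market-wide factors can be added, with any initial loadings.

PROPOSITION 3.1. *In the setting of Proposition 2.2, enlarge $\mathbb G$ by a $d$-dimensional $\mathbb P$-Brownian motion $W$, independent of the single-name models. Let $\eta_t(y)=\sum_i\eta^i_t(y_i)$, with bounded predictable $\mathbb R^d$-valued processes $\eta^i(y_i)$. Put*

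$$f_t(y)=f(y)\,\mathcal E_t\Big(\int\eta(y)\,dW\Big),\qquad d\mathbb Q=f_T(Y)\,d\mathbb P .$$

*Then $Y$ has law $\mu$, and every basket claim is replicated exactly by the delta computed with the prior $f_t$. For constant $\eta$, the initial loadings of the $nm$ CDS prices on $W$ can be any $nm\times d$ matrix.*

PROOF. The factors of $N_t(y)=f_t(y)\prod_i\pi^i_t(y_i)$ have zero mutual brackets. Thus $N(y)$ is a $\mathbb P$-martingale, with terminal value $f_T(y)\mathbb 1_{\{Y=y\}}$. The conditional law of $Y$ under $\mathbb Q$ is therefore $N/Z$, where $Z=\sum_yN(y)$.

The delta is continuous in $(f,\pi)$, so it is locally bounded, and (11) still holds. The only new term in $dJ$ is $\sum_ye(y)N_-(y)\eta(y)\,dW$. It vanishes by (9), since $\eta$ is additive.

The loading of the price of $\psi_{i,j}$ on $W$ is the conditional covariance of $\psi_{i,j}(Y_i)$ and $\eta_t(Y)$. The covariance matrix of the $nm$ cash flows under $\mu$ is nonsingular, which gives the last assertion. $\square$

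3.3. *Uniqueness of the entropic rule.* A *pricing rule* assigns to each $p\in\mathcal D$ a law $\Phi(p)$ on $E$ with marginals $p$. We call it *analytic* if

$$\Phi(p)(y)=c(p,y)\prod_ip^i(y_i),$$

with $c(\cdot,y)$ positive and analytic on $\mathcal D$.

Let $\mathcal T_i$ be the $m$-dimensional tangent space of the $i$th simplex, and let $\mathcal T=\bigoplus_i\mathcal T_i$. A *response* to name $i$ is a linear map $v\mapsto R_v(p)$ from $\mathcal T_i$ to $\mathcal T$, analytic in $p\in\mathcal D$, whose $i$th component is $v$. It describes how all the curves move when the curve of name $i$ receives the shock $v$. Under a Brownian shock $dp=R_v(p)\,dW$, the delta-hedged claim $g$ earns $\frac12\int g\,d\big(D^2\Phi(p)[R_v,R_v]\big)$ per unit of time. The delta hedge is exact for every claim and every such volatility precisely when this gamma vanishes.

DEFINITION 3.1. A rule $\Phi$ has *zero gamma* if for each name there is a response such that $D^2\Phi(p)[R_v(p),R_v(p)]=0$ for all $p$ and $v$.

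The definition is infinitesimal. It does not involve defaults, and it leaves the responses free.

THEOREM 3.2. *Let $m\ge2$. Every entropic rule is analytic and has zero gamma. Conversely, every analytic pricing rule with zero gamma equals $\Phi_f$ for some positive $f$.*

PROOF. For $\Phi_f$ we have $c(p,y)=f(y)Z(\pi)^{n-1}/\prod_if^i_\pi(y_i)$, which is positive and analytic by Lemma 3.1. Let $\mu^a$ be obtained from $\mu^\pi$ by replacing $\pi^i$ with the unit mass at $a\in E_i$. The laws $\sum_aq(a)\mu^a$ are all of the form $\mu^{\bar\pi}$. They have $i$th marginal $q$, and for $q=p^i$ we recover $\Phi_f(p)$. Thus $\Phi_f$ is affine on the set of their marginals. We may take for $R_v(p)$ the marginals of $\sum_av(a)\mu^a$.

For the converse, fix $i$ and its response $R$. By polarization,

$$D^2\Phi[R_u,R_v]=0,\qquad u,v\in\mathcal T_i .\tag{12}$$

Let $\mathcal T^{-i}$ be the space of tangent vectors with zero $i$th component. For $j\ne i$, $a\in E_i$ and $b\in E_j$, we can write

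$$\theta_{j,a,b}(p):=\Phi(p)(Y_i=a,Y_j=b)=p^i(a)\,p^j(b)\,c_{j,a,b}(p),$$

with $c_{j,a,b}$ positive and analytic.

*Step 1: nondegeneracy near a vertex.* Define a linear map $L_p$ on $\mathcal T^{-i}\otimes\mathcal T_i$ by

$$L_p(\gamma\otimes v)=D^2\Phi(p)[\gamma,R_v(p)] .$$

Let $p^*$ be the vertex of $\mathcal D$ carried by a point $y^*\in E$. For $a\ne y^*_i$ and $b\ne y^*_j$,

$$D^2\theta_{j,a,b}(p^*)[\gamma,R_v]=c_{j,a,b}(p^*)\,\gamma^j(b)\,v(a).$$

The products $\gamma^j(b)v(a)$ form a full system of coordinates on $\mathcal T^{-i}\otimes\mathcal T_i$. Hence $L_p$ is injective at $p^*$, and so also near $p^*$.

*Step 2: the integral curves of $R_v$ are straight.* Put $\Gamma(u,v)=DR_v[R_u]$. It belongs to $\mathcal T^{-i}$, because the $i$th component of $R_v$ is constant. Differentiate (12) for the pair $(v,v)$ along $R_u$, and for the pair $(u,v)$ along $R_v$. This gives

$$D^3\Phi[R_u,R_v,R_v]+2L\big(\Gamma(u,v)\otimes v\big)=0,$$

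$$D^3\Phi[R_v,R_u,R_v]+L\big(\Gamma(v,u)\otimes v+\Gamma(v,v)\otimes u\big)=0 .$$

The third derivative is symmetric, so near $p^*$ Step 1 yields

$$\Gamma(v,v)\otimes u+\big(\Gamma(v,u)-2\Gamma(u,v)\big)\otimes v=0 .$$

Since $m\ge2$, for $v\neq0$ we can choose $u$ linearly independent of $v$. Then $\Gamma(v,v)=0$ near $p^*$, and on all of $\mathcal D$ by analyticity. The integral curves of $R_v$ are therefore straight lines traversed at constant speed. By (12), $\Phi$ is affine along them.

*Step 3: these lines do not cross the faces of the other names.* Fix $j\ne i$ and $b\in E_j$, and consider the face $\{p^j(b)=0\}$. Choose a vertex $p^*$ of this face and a point $a\ne y_i^*$. Put $w(p)=p^i(a)c_{j,a,b}(p)$. On the face,

$$0=D^2\theta_{j,a,b}[R_v,R_v]=2\,R^j_v(b)\,Dw[R_v].$$

The right-hand side is a product of two linear forms in $v$. The second form is nonzero near $p^*$, since it equals $c_{j,a,b}(p^*)v(a)$ at $p^*$. So the first form vanishes on the face near $p^*$, and on the whole face by analyticity. Consequently, for each $v$ there is a constant $C$ such that $|R^j_v(p)(b)|\le C\,p^j(b)$ on $\mathcal D$.

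*Step 4: conclusion.* Let $p$ be an interior point of $\mathcal D$, let $q$ be any law on $E_i$, and put $v=q-p^i$. The integral curve of $R_v$ starting from $p$ has $i$th component $p^i+sv$. By Step 3 and Gronwall's lemma, it remains in the interior of $\mathcal D$ for $0\le s<1$. Step 2 and continuity at $s=1$ now show that

$$\nu_q:=\Phi\big(p+R_v(p)\big)=\Phi(p)+D\Phi(p)[R_v(p)] .$$

Thus $\nu_q$ is a probability law with $i$th marginal $q$, it is affine in $q$, and $\nu_{p^i}=\Phi(p)$.

Write $\nu_q=\sum_aq(a)\nu^a$. Each $\nu^a$ is carried by $\{Y_i=a\}$, and taking $q=p^i$ identifies it as $\Phi(p)(\,\cdot\mid Y_i=a)$. Hence

$$\nu_q(y)=\frac{q(y_i)}{p^i(y_i)}\,\Phi(p)(y).$$

So the set of strictly positive laws in the range of $\Phi$ is stable, up to normalization, under multiplication by positive functions of $y_i$. This holds for every $i$.

Let $f=\Phi(p_0)$ for one interior point $p_0$. Then every $\mu^\pi$ with $\pi$ interior is in the range of $\Phi$, and therefore equals $\Phi(\Psi(\pi))$. By Lemma 3.1 and continuity, $\Phi=\Phi_f$ on $\mathcal D$. $\square$

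Together, Theorems 3.1 and 3.2 show that an analytic formula which is immune to the spread volatility of each name also hedges the jumps to default, in every model satisfying Assumptions 2.1 and 2.2 for its prior. We end by applying the theorem to fixed copulas, such as Frank's.

COROLLARY 3.2. *Let $m\ge2$, and let $C$ be a copula whose density is positive and analytic on the closed unit cube. If the rule that joins the marginals $p$ by $C$ has zero gamma, then $C$ is the independence copula.*

PROOF. Here $c(p,y)$ is the average of the density of $C$ over a box with sides $p^i(y_i)$. The rule is thus analytic, and it equals some $\Phi_f$ by Theorem 3.2.

Choose $p$ with $p^i(l)=p^i(l+1)=0$. Then $c(p,y)$ takes the same value at $y_i=l$ and at $y_i=l+1$, whatever the other coordinates. On the other hand, $c(p,\cdot)$ is $f$ times a product of functions of one variable. So the ratio of the values of $f$ at $y_i=l$ and at $y_i=l+1$ does not depend on the other coordinates. This holds for all $i$ and $l$, so $f$ is a product. Hence $\Phi_f(p)=\bigotimes_ip^i$ for every $p$. $\square$
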